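\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,booktabs,a4wide}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cb}{\bar c}
\newcommand{\thet}{\vartheta}
\newcommand{\cc}{\mathcal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\title{Extra-twisted connected sums in every homotopy class of $G_2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

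\begin{document}

\begin{abstract}
We exhibit a closed 2-connected 7-manifold on which every $G_2$-structure is homotopic to a torsion-free one. Its moduli space of holonomy $G_2$ metrics has at least 15 connected components. The metrics are extra-twisted connected sums formed with automorphisms of order up to 6. As a consequence, the $\nu$-invariant takes all of its 48 possible values on manifolds of holonomy $G_2$.
\end{abstract}

\maketitle

A metric of holonomy $G_2$ on a closed 7-manifold $M$ comes from a torsion-free $G_2$-structure $\varphi$. Crowley and Nordstr\"om \cite{nu} defined a homotopy invariant $\nu(\varphi)\in\Z/48$. It takes 24 values on the $G_2$-structures of any given spin $M$, and they asked which deformation classes of $G_2$-structures contain torsion-free ones. Crowley, Goette and Nordstr\"om \cite{eta} refined $\nu$ to an integer $\bar\nu$. This is locally constant on the space of holonomy $G_2$ metrics, changes sign with the orientation, and satisfies $\nu\equiv\bar\nu+24 \bmod 48$.

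The twisted connected sums of Kovalev \cite{kovalev} and Corti, Haskins, Nordstr\"om and Pacini \cite{g2m} all have $\bar\nu=0$. Nordstr\"om \cite{xtcs} obtained other values by dividing the two pieces by involutions, and so found a 7-manifold whose $G_2$ moduli space has at least 3 components. Wallis \cite{wallis} disconnected moduli spaces using a different invariant, but as far as we know 3 is the largest number of components detected so far. With involutions, $\nu$ is always divisible by 3. Goette and Nordstr\"om \cite{nuxx} computed $\bar\nu$ for quotients of higher order and realised all odd values of $\nu$. They left the even values as an expectation, and did not determine the diffeomorphism types of their examples.

We answer the question of \cite{nu} completely for one manifold. Let $p(M)=\frac12p_1(M)$ be the spin characteristic class. By \cite{7class}, there is up to oriented diffeomorphism only one closed 2-connected 7-manifold with $H^4(M)\cong\Z^{41}$ and $p(M)$ twice a primitive class.

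\begin{mainthm}\label{thm:main}
On this manifold $M$, every $G_2$-structure is homotopic to a torsion-free one. The $\bar\nu$-invariant of holonomy $G_2$ metrics on $M$ takes each of the values
\[ 0,\ \pm18,\ \pm24,\ \pm32,\ \pm36,\ \pm40,\ \pm42,\ \pm46,\ \pm52,\ \pm56,\ \pm58,\ \pm62,\ \pm68,\ \pm70,\ \pm78. \]
Hence the moduli space of such metrics has at least 15 components, and at least 29 if one divides only by orientation-preserving diffeomorphisms.
\end{mainthm}

Together with the odd values from \cite{nuxx}, this gives the following.

\begin{maincor}
Every element of $\Z/48$ is the $\nu$-invariant of a closed manifold of holonomy $G_2$.
\end{maincor}

The proof has three parts.
\begin{itemize}
\item We extend the topological calculations of \cite[\S7]{xtcs} to automorphisms of any order, for the torus matchings described in \S\ref{subsec:glue}. This uses a new criterion for the absence of torsion and a short formula for $p(M)$.
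\item We construct building blocks of higher Picard rank with automorphisms of order 3, 4 and 6. Their isolated fixed points are what lets us reach the remaining residues of $\bar\nu$ on the same manifold.
\item We find 15 matchings whose diffeomorphism invariants all agree.
\end{itemize}
The first claim of Theorem \ref{thm:main} cannot be strengthened at the level of homotopy classes. The number 15, however, is only a lower bound, and we do not decide whether the number of components can be arbitrarily large.

\subsection*{Organisation}
We recall the construction and the formula for $\bar\nu$ in \S\ref{sec:basics}, and compute the topology in \S\ref{sec:top}. The building blocks and their genericity properties occupy \S\ref{sec:blocks}. The matchings and the proof of Theorem \ref{thm:main} are in \S\ref{sec:examples}.

\section{The basics of the construction}\label{sec:basics}

We write $L$ for the K3 lattice and $U$ for the hyperbolic plane. A \emph{root} is a class of square $-2$, and $A_n$ is negative definite.

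\subsection{Building blocks}

\begin{defn}\label{def:block}
A \emph{block of order $k$} consists of
\begin{itemize}
\item a smooth projective 3-fold $Z$ fibred over $\PP^1$, with a smooth anticanonical K3 fibre $\Sigma$;
\item an automorphism $\tau$ of order $k$ that fixes $\Sigma$ pointwise and acts on its normal bundle by $e^{2\pi i/k}$;
\item a $\tau$-invariant section $h$.
\end{itemize}
We require that $V:=Z\setminus\Sigma$ is simply-connected, $H^3(V)$ is torsion-free, and $H^2(V)\to H^2(\Sigma)=L$ is injective with primitive image $N$. The block is \emph{pleasant} if $H^4((S^1\times V)/\Z_k)$ is torsion-free.
\end{defn}

Let $T:=N^\perp$. By \cite[Lemma 5.3]{cym}, $H^4(V)=\Z$ and there is an exact sequence $0\to H^3(Z)\to H^3(V)\to T\to0$. Blocks of order 1 are pleasant, and so are the pleasant involution blocks of \cite{xtcs}. For $k>1$ there is a second invariant fibre, which we call $\Sigma'$.

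We record three further pieces of data. The first is $b^+:=\rk H^3(Z)^\tau$. The second is $\cb\in N^*$, defined by $\cb(n):=c_2(Z)\cdot\tilde n$, where $\tilde n\in H^2(Z)$ is the lift of $n$ with $\tilde n\cdot h=0$. The third is $\delta:=24/k+D(\tau)$, where
\[ D(\tau):=\frac3k\sum_{j=1}^{k-1}\cot\frac{\pi j}{k}\sum_{p}\frac{\cos\frac{\alpha_1}2\cos\frac{\alpha_2}2\cos\frac{\alpha_3}2-1}{\sin\frac{\alpha_1}2\sin\frac{\alpha_2}2\sin\frac{\alpha_3}2} \]
is the generalised Dedekind sum of \cite[\S2]{nuxx}. Here $p$ runs over the isolated fixed points of $\tau^j$ in $V$, and the $e^{i\alpha_l}$ are the eigenvalues of $\tau^j$ at $p$, with $\sum\alpha_l\in4\pi\Z$. We need only the following contributions to $D(\tau)$ of a fixed point of $\tau$ with given weights:
\begin{equation}\label{eq:weights}
k=3,\ (-1,-1,2):\ -2;\qquad k=6,\ (-1,-1,2):\ -6;\qquad k=6,\ (-1,-2,3):\ -4.
\end{equation}

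Let $\Lambda\supseteq N$ be a primitive sublattice of $L$, and $\Amp\subset N_\R$ an open cone. As in \cite[\S2.4]{xtcs}, a family of blocks is \emph{$(\Lambda,\Amp)$-generic} if a very general $\Lambda$-polarised K3 surface occurs as $\Sigma$ in some member, with a marking for which each class in $\Amp$ is the restriction of a K\"ahler class.

\subsection{Gluing and matching}\label{subsec:glue}
Take families of blocks of orders $k_\pm$ with $k_+k_->1$, and integers $a_\pm$ with
\[ \{a_+,a_-\}=\{1,\ k_+k_--1\}. \]
Give $T^2$ the flat metric for which a basis $\lambda_\pm$ of $H_1(T^2)$ has $\lambda_+\cdot\lambda_-=1$ and $|\lambda_\pm|^2=k_\pm/a_\pm$. The class $\mu_\pm:=k_\pm\lambda_\mp-a_\pm\lambda_\pm$ is orthogonal to $\lambda_\pm$. Thus $T^2$ is the torus factor in the cross-section of $M_\pm:=(S^1\times V_\pm)/\Z_{k_\pm}$, with external circle $\lambda_\pm$ and internal circle $\mu_\pm$. In the terms of \cite{nuxx}, the gluing matrix is $\left(\begin{smallmatrix}a_+&1\\1&-a_-\end{smallmatrix}\right)$, and the gluing angle $\thet\in(0,\frac\pi2)$ has $\cos^2\thet=1-1/(k_+k_-)$.

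A \emph{configuration} is a homomorphism $\psi:N_-\to N_+^*$. It makes $N_+\oplus N_-$ an even lattice $W$, with $n_+\cdot n_-:=n_+\cdot\psi(n_-)$. The orthogonal projection to $N_+$ is $\psi$, and we write $\psi^*$ for its adjoint. Let $N_-^\thet$ be the $\cos^2\thet$-eigenspace of $\psi^*\psi$, let $N_+^\thet:=\psi(N_-^\thet)$, and set
\[ \Lambda_\pm:=N_\pm+\bigl(N_\mp\cap(N_\mp^\thet)^\perp\bigr),\qquad u:=\rk N_++\rk N_--\dim N_-^\thet. \]
We call $\psi$ \emph{admissible} if
\begin{enumerate}
\item $\rk W\le11$;
\item all other eigenvalues of $\psi^*\psi$ lie in $[0,\frac12)$;
\item some $\kappa\in N_-^\thet\cap\Amp_-$ has $\psi(\kappa)\in\Amp_+$.
\end{enumerate}
We call it \emph{pure} if $N_-^\thet=N_-\otimes\R$. Then $\Lambda_+=N_+$ and $u=\rk N_+$.

\begin{thm}[{\cite[\S6.4]{xtcs}, \cite[\S1]{nuxx}}]\label{thm:glue}
Suppose $\psi$ is admissible and the families are $(\Lambda_\pm,\Amp_\pm)$-generic. Then some members glue to a closed manifold $M=M_+\cup_{T^2\times\Sigma}M_-$ with a torsion-free $G_2$-structure, such that $N_++N_-\subset L$ is a primitive copy of $W$.
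\end{thm}

Indeed, $W$ has signature $(2,\rk W-2)$ by (2), so it embeds primitively in $L$ by (1) and \cite{nikulin}. Condition (3) is the remaining hypothesis of the matching theorem in \cite{xtcs}. Ordinary twisted connected sums with $N_+\perp N_-$ \cite{g2m} are the case $k_\pm=1$, $a_\pm=0$, $\psi=0$, for which we set $u:=0$.

\subsection{The $\bar\nu$-invariant}

\begin{prop}\label{prop:nu}
If $a_+=1$ then
$\bar\nu(M)=\delta_--\delta_+-24k_++3(u-2)$.
If $a_-=1$, the same holds with $+$ and $-$ exchanged.
\end{prop}

\begin{proof}
For our gluing matrix the classical Dedekind sum in \cite[Theorem 3]{nuxx} vanishes, and that theorem reads
\[ \bar\nu=D(\gamma_+)+D(\gamma_-)-24\Bigl(\frac{a_+}{k_+}+\frac{a_-}{k_-}\Bigr)+3m. \]
Here $\gamma_\pm$ is the generator that turns the external circle by $1/k_\pm$. The integer $m+1$ counts the configuration angles of the negative definite part of $L$, with weight 1 if they equal $2\thet$ or $\pi$ and weight 2 if they lie in $(2\thet,\pi)$; see also \cite[\S7]{xtcs}.

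Let $e=\dim N_-^\thet$. The angle $2\thet$ occurs $e-1$ times. By (2), the complements of $N_\pm^\thet$ contribute their dimensions $\rk N_\pm-e$. So $m=u-2$.

The normal coordinate to $\Sigma$ is $e^{-t-i\phi}$, with $\phi$ the internal angle. Hence $\tau$ turns the internal circle by $-1/k$, and $\gamma_\pm=\tau_\pm^{-a_\pm}$. If $a_+=1$ then $\gamma_+=\tau_+^{-1}$ and $\gamma_-=\tau_-$. Finally $D(\tau^{-1})=-D(\tau)$.
\end{proof}

As a check on the sign, the order 5 block obtained from $y^2=x_0^5x_1+f_6(x_1,x_2,x_3)$ has $D(\tau)=-\frac{24}5$, so $\delta=0$. The opposite sign would make $\bar\nu$ non-integral.

\section{Topology}\label{sec:top}

\subsection{Pleasant blocks}

\begin{lem}\label{lem:pleasant}
Suppose $\Sigma'$ is smooth, and identify $L$ with $H^2(\Sigma')$. Then the torsion of $H^4((S^1\times V)/\Z_k)$ is the Tate cohomology group $\widehat H^0(\Z_k;T)$. In particular, the block is pleasant if $\rk L^\tau=\rk N$, or if $L^\tau/k(L^\tau)^*\to N^*/kN^*$ is injective.
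\end{lem}

\begin{proof}
Let $V_0\simeq\Sigma'$ be the pre-image of a small invariant disc. Cut the rest of the base along an orbit of $k$ rays that avoids the critical values. By excision, $H_3(V,V_0)$ is induced from the trivial group, so it has no Tate cohomology. Since $H_2(V)=N^*$, there is an exact sequence
\[ 0\to H_3(V)\to H_3(V,V_0)\to T\to0. \]
Thus $\widehat H^{-1}(H_3(V))\cong\widehat H^{-2}(T)\cong\widehat H^0(T)$. The first group is the torsion of the coinvariants of $H_3(V)$. By the Wang sequence, this is the torsion of $H_3$ of the mapping torus.

For the last claim, $\widehat H^{-1}(N^*)=0$ implies that $\widehat H^0(T)$ is the kernel of $\widehat H^0(L)\to N^*/kN^*$. The norms in $L$ form $k(L^\tau)^*$ because $L$ is unimodular.
\end{proof}

\begin{lem}\label{lem:pencil}
Let $(Z,\Sigma,\tau,h)$ be as in the three items of Definition \ref{def:block}, with $\Sigma'$ smooth. Let $N\subset L$ be a primitive lattice of classes that extend to $Z$. Suppose $Z\setminus\Sigma'\to\C$ is the pull-back by $\lambda=t^k$ of a proper map $\cc V\to\C$, where $\cc V$ is smooth and the critical points are isolated. If $\dim H^2(\cc V;\F_p)\le\rk N$ for all primes $p$, then $Z$ is a block with lattice $N$, and
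\[ b^+=2+2\rk N-\rk H^2(\Sigma')^\tau-\chi(\cc V). \]
\end{lem}

\begin{proof}
Up to homotopy, $\cc V$ is a smooth fibre with $24-\chi(\cc V)$ cells of dimension 3 attached. Likewise $V$ is $\Sigma'$ with that many free orbits of 3-cells attached. Paths to critical values lift from the $\lambda$-plane to the $t$-plane, so the two sets of vanishing cycles span the same subgroup of $L$. Hence $V$ is simply-connected and $H_2(V)\cong H_2(\cc V)$. This group surjects onto $N^*$ and is generated by $\rk N$ elements, so it equals $N^*$. The exact sequence in the previous proof gives $b^++\rk T=24-\chi(\cc V)-\rk T^\tau$.
\end{proof}

We will bound $H^2(\cc V;\F_p)$ by choosing a Zariski open $O\subset\cc V$. The kernel of the restriction to $H^2(O;\F_p)$ is spanned by the divisors in $\cc V\setminus O$.

\subsection{Cohomology and the spin characteristic class}
Following \cite[\S7]{xtcs}, let $\bar N_\pm:=N_\pm\cap k_\pm N_\pm^*$ and define
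\[ \widehat W:\bar N_+\oplus\bar N_-\to N_+^*\oplus N_-^*,\qquad (n_+,n_-)\mapsto\Bigl(\frac{a_+}{k_+}n_++\psi n_-,\ \psi^*n_++\frac{a_-}{k_-}n_-\Bigr). \]
This map has rank $u$.

\begin{thm}\label{thm:top}
Let $M$ be as in Theorem \ref{thm:glue}, or an ordinary twisted connected sum as above, formed from pleasant blocks.
\begin{enumerate}
\item $M$ is 2-connected, and $b_3(M)=23-u+b^+_++b^+_-$.
\item If $\coker\widehat W$ is torsion-free then so is $H^4(M)$.
\item If $(n_+,-n_-)\in\ker\widehat W$, then $p(M)$ divides into an integer only if that integer divides both $24$ and
\[ P:=\frac{\cb_+(n_+)}{k_+}+\frac{\cb_-(n_-)}{k_-}. \]
That is, the greatest divisor of $p(M)$ divides $\gcd(24,P)$.
\end{enumerate}
\end{thm}

\begin{proof}
The classes $\mu_\pm$ form a basis of $H_1(T^2)$, so van Kampen's theorem gives $\pi_1(M)=1$. The Wang sequence shows that $H^2(M_\pm)=N_\pm$ and that $H^3(M_\pm)$ is torsion-free. Since $N_+\cap N_-=0$ and $W$ is primitive, Mayer--Vietoris gives $H^2(M)=0$ and no torsion in $H^3(M)$. So $M$ is 2-connected.

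Let $\xi_\pm\in H^1(T^2)$ be the basis dual to $\lambda_\pm$. The rational basis dual to $(\lambda_\pm,\mu_\pm)$ is $v_\pm=\xi_\pm+\frac{a_\pm}{k_\pm}\xi_\mp$ and $w_\pm=\frac1{k_\pm}\xi_\mp$. The image $I_\pm$ of $H^3(M_\pm)$ in $H^3(T^2\times\Sigma)$ is rationally $v_\pm N_\pm+w_\pm T_\pm$. Its cokernel injects into $H^4(M_\pm,\partial M_\pm)\cong H_3(M_\pm)$, which is torsion-free. Therefore
\[ I_\pm=\{\xi_\pm n+\xi_\mp x:\ n\in N_\pm,\ x\in L,\ k_\pm x-a_\pm n\in T_\pm\}. \]
Dividing first by $\xi_-T_++\xi_+T_-$, we find $H^3(T^2\times\Sigma)/(I_++I_-)\cong\coker\widehat W$. The quotient of $H^4(M)$ by this group embeds in $H^4(M_+)\oplus H^4(M_-)$, which proves (2). The contributions to $b_3(M)$ are $23-\rk W$ from $H^2(T^2\times\Sigma)$, the ranks $b^+_\pm$ of the kernels of restriction, and $\rk(I_+\cap I_-)=\rk W-u$. This proves (1).

For (3), the class $\xi_+n_++\xi_-n_-$ lies in $I_+\cap I_-$, so it extends to some $z\in H^3(M)$. Represent $\tilde n_\pm$ by invariant 2-forms $\omega_\pm$ on $Z_\pm$ that are pulled back from $\Sigma$ near $\Sigma$. On $M_\pm$, the class $z$ is represented by $v_\pm\wedge\omega_\pm+\eta_\pm$, with $\eta_\pm$ an invariant closed 3-form on $V_\pm$. On the neck we may take both to be the same sum of products of 1-forms on $T^2$ and 2-forms on $\Sigma$. They then patch to a closed form $\zeta$, and
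\[ z=[\zeta]+c\,\partial(\xi_+\xi_-)+\partial x \]
for some $c\in\R$ and $x\in L_\R$, where $\partial$ is the Mayer--Vietoris map.

The sections $h_\pm$ give solid tori in $M_\pm$. Join them by $T^2$ times a path to form a 3-cycle. The classes $\partial x$ and $[\zeta]$ vanish on this cycle, the latter because $\tilde n_\pm\cdot h_\pm=0$. The class $\partial(\xi_+\xi_-)$ takes the value $\pm1$ on it. Hence $c\in\Z$.

The class $p(M)$ pairs to $\pm24$ with $\partial(\xi_+\xi_-)$ and to 0 with $\partial x$. Choose a metric that is locally a product on $M_\pm$, cylindrical on the neck, and capped off to $Z_\pm$ by a disc times $\Sigma$. Its Pontrjagin form is pulled back from $V_\pm$, so $\eta_\pm$ contributes nothing. As $c_1(Z_\pm)^2=0$,
\[ \int_{M_\pm}\tfrac12p_1\wedge\zeta=\frac1{k_\pm}\int_{Z_\pm}\tfrac12p_1\wedge\omega_\pm=-\frac{\cb_\pm(n_\pm)}{k_\pm}. \]
Thus $p(M)\cdot z\equiv-P\bmod24$.
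\end{proof}

When $a_+\ne0$, the kernel elements in (3) come from those $n=n_-\in N_-\cap N_-^\thet$ for which $n_+=\frac{k_+}{a_+}\psi(n)$ lies in $N_+$. Then
\begin{equation}\label{eq:P}
P=\cb_+(\psi n)/a_++\cb_-(n)/k_-.
\end{equation}

\begin{lem}\label{lem:torsion}
Suppose $k_+N_+^*\subseteq N_+$ and $\bar N_-=N_-$. For primes $p\nmid a_+$, the $p$-torsion of $\coker\widehat W$ is that of the cokernel of
\[ S:=\frac{a_-}{k_-}-\frac{k_+}{a_+}\psi^*\psi:\ N_-\to N_-^*, \]
and $S=0$ if $\psi$ is pure. For $p\mid a_+$, there is no $p$-torsion if $\psi$ has rank $u/2$ modulo $p$.
\end{lem}

\begin{proof}
Here $\bar N_+=k_+N_+^*$, and $\widehat W(k_+y,n)=(a_+y+\psi n,\ k_+\psi^*y+\frac{a_-}{k_-}n)$. In the first case, eliminate $y$. In the second, $\widehat W$ has rank at least $2\cdot\frac u2$ modulo $p$.
\end{proof}

\section{Building blocks}\label{sec:blocks}

\subsection{Genericity}
Call an overlattice $\Lambda\supseteq N$ \emph{remote} if $x_N^2>x^2+2$ for all $x\in\Lambda\setminus N$, where $x_N$ is the orthogonal projection to $N_\R$.

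\begin{lem}\label{lem:remote}
\begin{enumerate}
\item For an admissible configuration, $\Lambda_\pm$ is remote over $N_\pm$.
\item Let $\Pic\Sigma$ be remote over $N$. For any Weyl chamber of $N$, we can mark $\Sigma$ so that the nef cone meets $N_\R$ in that chamber. The roots of $N$ defining its walls are then irreducible curves.
\item If $\Lambda$ is remote, $x\in\Lambda\setminus N$ and $H\in N$ has $H^2>0$, then $(x\cdot H)^2>(x^2+2)H^2$.
\end{enumerate}
\end{lem}

\begin{proof}
A non-zero $w\in N_\mp\cap(N_\mp^\thet)^\perp$ is orthogonal to a K\"ahler class, so $w^2\le-4$. By condition (2) of admissibility, its component orthogonal to $N_\pm$ has square less than $\frac12w^2\le -2$. This proves (1). A root outside $N$ has $x_N^2>0$, so its wall misses the positive cone of $N$. This proves (2), and (3) is the Hodge index theorem.
\end{proof}

We use the following results of Saint-Donat \cite{sd}. A primitive nef class $H$ is base point free unless some isotropic class has degree 1. If $H^2\ge4$ and no isotropic class has degree 1 or 2, then $|H|$ embeds the contraction of the roots orthogonal to $H$. By (3), such isotropic classes need only be looked for in $N$. Below, $\Sigma$ denotes a K3 surface with the stated Picard lattice, so each construction also proves the genericity of its family.

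\subsection{Ordinary blocks}

\begin{ex}\label{ex:ord}
Let $Y$ be $\PP^3$, or a smooth 3-dimensional linear section of the Lagrangian Grassmannian $LG(3,6)$, which has degree 16 and $b_3=6$. Let $H$ be the hyperplane class. Suppose $\Sigma\in|{-K_Y}|$ contains smooth curves $\Gamma_1,\dots,\Gamma_r$ with sum $-K_Y|_\Sigma$, such that $H,\Gamma_2,\dots,\Gamma_r$ is a basis of $N$. Blowing up the curves in turn gives a block of order 1, as in \cite{cym}, with $h$ a fibre of the last exceptional divisor. By \cite[\S3.1]{xtcs},
\[ b^+=b_3(Y)+\sum(\Gamma_i^2+2),\qquad \cb(H)=22\text{ or }40,\qquad \cb(\Gamma_r)=24+\Gamma_r^2. \]
Suppose $\Gamma_2,\dots,\Gamma_r$ are nef. After $i<r$ blow-ups, the anticanonical class restricts to $\Gamma_{i+1}+\dots+\Gamma_r$ on $\Sigma$, so it is nef. The fibres of $Z$ embed in the penultimate blow-up. So we may take $\Amp$ to be the open cone spanned by $H$ and these partial sums.

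For $r=2$ put $\Gamma:=\Gamma_2$. Write $\cc P(d,g)$ or $\cc G(d,g)$ for the family, according to $Y$, where $d=H\cdot\Gamma$ and $g=\Gamma^2$. We use
\[ \cc P(7,0),\ \cc P(8,2),\ \cc P(8,0),\ \cc G(6,0),\ \cc G(9,0),\ \cc G(12,6),\ \cc G(14,10). \]
Their discriminants are $\Delta=49,56,64,36,81,48,36$. A class $xH+y\Gamma$ of degree $d'$ has square $(d'^2-\Delta y^2)/H^2$.

Let $\Pic\Sigma$ be remote over $N$. The formula shows that $H$ is very ample. A K3 surface of degree 16 is a linear section of $LG(3,6)$ unless it has a class of square 0 and degree at most 5, or of square 2 and degree 6 or 7 (Mukai \cite{mukai}; see \cite[\S2]{glt}). The formula and Lemma \ref{lem:remote}(3) exclude these. By Bertini's theorem, $\Sigma$ lies in a smooth $Y$.

The first four lattices have no roots. In the last three, $\Gamma_1=H-\Gamma$ is a wall of the chamber containing $H$. The only other wall is $2H-3\Gamma_1$ in the case of $\cc G(12,6)$, and it meets $\Gamma$ positively. Since $N\not\cong U$, the nef classes are base point free, so the curves exist.
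\end{ex}

\begin{ex}\label{ex:rk3}
The family $\cc P'$ has $Y=\PP^3$ and $r=3$, with $\Gamma_1$ and $\Gamma_3$ elliptic of degrees 3 and 4 and $\Gamma_1\cdot\Gamma_3=3$. Then $\Gamma_2^2=14$ and $b^+=20$.

Let $\Pic\Sigma$ be remote, and put $\ell:=H-\Gamma_1$. A class $xH+y\ell+z\Gamma_3$ of degree $d$ has square $\frac14(d^2-9y^2-16z^2)$, and $d\equiv y\bmod4$. So $H$ is very ample and $\ell$ is a line. The products of this class with $\Gamma_1$, $\Gamma_3$ and $2H-\Gamma_3$ are $\frac34(d+3y)$ and $d\mp4z$. If $d>0$ and one of them is negative, then $3|y|\ge d+4$ or $4|z|\ge d+1$. Neither is possible for a root, which has $9y^2+16z^2=d^2+8$. So these three classes are nef. Finally, $\Gamma_2=\ell+H+(2H-\Gamma_3)$ is orthogonal to $\ell$, so it is nef. It has degree at least 3 on elliptic pencils, so it is base point free.
\end{ex}

\subsection{Involution blocks}
We take two types of pleasant blocks from \cite{xtcs}. Both are $(N,\Amp)$-generic.
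\begin{itemize}
\item $\cc S_d$ \cite[\S5.3]{xtcs} is a double cover of $S\times\PP^1$, for a del Pezzo surface $S$ of degree $d$. It has $N=(\Pic S)(2)$, $b^+=4d$ and $\cb(n)=-6K_S\cdot n$, with the product taken on $S$. The cone $\Amp$ is the ample cone of $S$.
\item $\cc Q$ \cite[\S3.3]{xtcs} comes from the quadric-fibred semi del Pezzo 3-fold of degree 4. In a basis $H,F$ spanning $\Amp$, it has $N=\left(\begin{smallmatrix}8&4\\4&0\end{smallmatrix}\right)$ and $\cb=(32,12)$, and $b^+=12$.
\end{itemize}

We obtain two more families as follows. Let $X$ be a smooth 3-fold with $-K_X=2A$ and $H^3(X)$ torsion-free. Suppose $\Sigma\in|{-K_X}|$, that $\Pic X$ restricts isomorphically to $N$, and that $A|_\Sigma$ is ample and base point free. Then $A$ is nef and big. The anticanonical morphism contracts no divisor, because such a divisor would miss $\Sigma$. So $X$ is semi-Fano, and a general member of $|A|$ is smooth by \cite[\S2]{jp}.

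Let $Y$ be the double cover of $X$ branched over $\Sigma$. By \cite[\S3.3]{xtcs}, blowing up $Y$ along a curve in $|A|_\Sigma|$ gives a pleasant involution block with $b^+=b_3(X)+(A|_\Sigma)^2+2$. Ample classes on $X$ lie in $\Amp$. For a smooth surface $E\subset Y$ with normal bundle $\cc L$,
\begin{equation}\label{eq:c2}
\cb(E)=(c_2(Y)+c_1(Y)^2)\cdot E=12\chi(\cc O_E)-3K_E\cdot\cc L+\cc L^2.
\end{equation}

\begin{ex}[$\cc C$]
Let $N=\langle6,-2,-2\rangle$ with basis $H,E_1,E_2$, let $\Pic\Sigma$ be remote, and put $A=H-E_1-E_2$. A root $mH-z_1E_1-z_2E_2$ with $m>0$ has $(z_1+z_2)^2\le6m^2+2<9m^2$. So we may take $H$ nef and $A$ ample.

No isotropic class has degree 1, 2 or 3. Hence $|H|$ maps $\Sigma$ to a two-nodal intersection of a smooth quadric with a cubic, and a general such cubic is smooth. Let $X$ be its blow-up at the two nodes. Then $b^+=14$, and $\cb=(30,2,2)$ by \eqref{eq:c2}. The classes $H$, $H-E_1$ and $A$ are nef on $X$, so we let them span $\Amp$.
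\end{ex}

\begin{ex}[$\cc B$]
Let $N=\langle2,-2,-6\rangle$ with basis $G,E,w$, and let $\Pic\Sigma$ be remote. Put $F=G-E$ and $A=3G-E+w$. A root $aG+bE+cw$ with $a>0$ has $|b|+3|c|\le2\sqrt{a^2+1}<3a$. So we may take $G$ nef and $A$ ample. Then $|G|$ is a double plane with one node, which gives a finite double cover $q:\Sigma\to S=\F_1$.

The surface $\Sigma$ embeds in $X:=\PP(q_*A)$, and the tautological class restricts to $A$. The norm of $A$ is $-2K_S$, so $\det q_*A=-K_S$ and $-K_X=2A$. By adjunction, $\Sigma$ is anticanonical. Thus $b^+=12$. In the basis $G,F,A$ of nef classes, which we let span $\Amp$,
\[ N=2\begin{pmatrix}1&1&3\\1&0&2\\3&2&5\end{pmatrix},\qquad \cb=(18,12,34). \]
\end{ex}

\subsection{Blocks of orders 3 and 4}
Let $\zeta:=e^{2\pi i/k}$. We describe elements of $N^*$ by their products with a basis. For the products $y=(y_1,y_2)$ with the simple roots of an $A_2$ summand, put $q(y):=y_1^2+y_1y_2+y_2^2$.

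We use the standard crepant resolution of a section of transverse $A_2$ singularities. Blowing up the section produces two ruled surfaces $E_1$ and $E_2$, and a 3-fold with some number $n$ of nodes on $E_1\cap E_2$. Blowing up $E_1$ then resolves the nodes and adds $n$ curves to $E_1$. For a Gorenstein rational exceptional surface $E$ that meets $\Sigma$ in a $(-2)$-curve, Riemann--Roch gives
\begin{equation}\label{eq:exc}
c_2(Z)\cdot E=14-2K_E^2.
\end{equation}
So $\cb(E_1)=2n-2$ and $\cb(E_2)=-2$.

A class with products $y$ contains the term $-\frac13\bigl((2y_1+y_2)E_1+(y_1+2y_2)E_2\bigr)$. Its degree on each of the $n$ curves is $\frac13(y_1-y_2)$. In our examples a fibre of $E_1$ contains at most three of them, so the class is positive on all contracted curves if $y_1>y_2>0$.

\begin{ex}[$\cc H$, order 4]
Let $N=U(2)$ with isotropic basis $e,f$, and $\Pic\Sigma=N$. Then $\Sigma$ is a double cover $y^2=F$ of $\PP^1\times\PP^1\subset\PP^3$. Let $X\subset\PP^4$ be the cone over this quadric, with extra coordinate $x_0$. Let $\tilde X$ be the small resolution on which $e$ is a fibration.

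Let $Y$ be the double cover $y^2=x_0^4+F$ of $\tilde X$, and let $\tau$ multiply $x_0$ by $\zeta$. For a general linear form $s$ on $\PP^3$, let $Z$ be the blow-up of $Y$ along $x_0=s=0$. No power of $\tau$ has isolated fixed points, so $\delta=6$. The fibre $\Sigma'$ is smooth. Its quotient by $\tau$ is ruled with irreducible fibres, so $\rk H^2(\Sigma')^\tau=2$.

Here $\cc V=\{y^2=F+\lambda s^4\}$. Its fibres are smooth along the ample curve $s=0$, so the critical points are isolated. The set $O=\{s\neq0\}$ is a line bundle over an affine quadric, and its complement is $\C$ times a curve of genus 3. So $\chi(\cc V)=-2$. Lemmas \ref{lem:pencil} and \ref{lem:pleasant} show that $Z$ is a pleasant block with $b^+=6$.

Write $(\alpha,\beta)=\frac12(\alpha e+\beta f)\in N^*$. This has square $\alpha\beta$. We have $\cb(e)=12$ and $\cb(e+f)=28$, so $\cb=6\alpha+8\beta$. We take $\Amp=\{\alpha>\beta>0\}$, the ample cone of $\tilde X$.
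\end{ex}

\begin{ex}[$\cc N$, order 3]
Let $N=\langle4,-2\rangle$ with basis $H,E$, and let $\Pic\Sigma$ be remote. Then $\Sigma$ resolves a quartic $F=0$ with one node $p$. Let $g$ be a general linear form, and $s$ a general linear form vanishing at $p$.

The blow-up $Y$ of $\{x_0^3g+F=0\}\subset\PP^4$ at $p$ is smooth, with $-K_Y=H-E$. Let $\tau$ multiply $x_0$ by $\zeta$, and let $Z$ be the blow-up of the base curve of the pencil $(x_0:s)$. There are two isolated fixed points: $(1{:}0{:}0{:}0{:}0)$ and the vertex of the exceptional quadric cone. Both have weights $(-1,-1,2)$, so $\delta=4$.

The fibre $\Sigma'$ is smooth, and $\tau$ fixes a curve of genus 2 and two points on it. By the classification of Artebani and Sarti \cite{as}, $L^\tau\cong U(3)\oplus A_2^2$. Hence $L^\tau/3(L^\tau)^*$ has order 9. It surjects onto $N^*/3N^*$, because $N$ is non-degenerate modulo 3.

Here $\cc V$ is the blow-up of $\{F+\lambda s^3g=0\}$ along $\{p\}\times\C$. Its fibres are smooth along $sg=0$, so the critical points are isolated. The set $O=\{sg\ne0\}$ is $\C^2\times\C^*$. Its complement is $\C$ times a union of curves of genera 2, 3 and 0 with 6 intersection points. The unit $s/g$ gives a relation between these three divisors, which is non-trivial modulo every prime. So $\dim H^2(\cc V;\F_p)\le2$ and $\chi(\cc V)=-10$. By Lemmas \ref{lem:pencil} and \ref{lem:pleasant}, $Z$ is a pleasant block with $b^+=10$.

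Write $(\alpha,\beta)=\frac\alpha4H-\frac\beta2E$. We have $\cb(H)=28$ and $\cb(H-E)=26$, so $\cb=7\alpha-\beta$. The ample cone of the blow-up of $\PP^4$ gives $\Amp=\{\alpha>2\beta>0\}$.
\end{ex}

\begin{ex}[$\cc T_0$ and $\cc T_2$, order 3]
For $m\in\{0,2\}$ let $N=U(3)\oplus A_2^m$, with isotropic $e,f\in U(3)$, $e\cdot f=3$ and $H=e+f$. Let $\Pic\Sigma$ be remote if $m=0$, and equal to $N$ if $m=2$. Write elements of $N^*$ as $(\alpha,\beta;y;y')$, where $\alpha$ and $\beta$ are the products with $f$ and $e$. The square is $\frac23(\alpha\beta-q(y)-q(y'))$.

\emph{Construction.} A root has products of the same sign with $e$ and $f$, so we may take both nef. Then $|H|$ maps $\Sigma$ to a cubic section $F=0$ of the cone $X$ above. The image misses the vertex and has $m$ points $p_i$ of type $A_2$. When $m=2$, the line $p_1p_2$ does not lie in $X$. Otherwise it would lie in $F=0$, whereas $H\cdot N\subseteq3\Z$.

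Let $s$ be a general linear form vanishing at the $p_i$, and let $s,x_1,x_2$ be fibre coordinates on the $\PP^2$-bundle $\tilde X$. Define
\[ Z_0:=\{t^3w^3+F(t'w,x_1,x_2)=0\}. \]
This lies in a $\PP^2$-bundle over $\PP^1\times\PP^1_{(t:t')}$, with $s=t'w$. Its anticanonical class is the fibre class. It is singular only along the sections $p_i$, which we resolve as above. The nodes are given by $t^3+c_it'^3=0$ with $c_i\ne0$, so $n=3$.

Call the result $Z$, and let $\tau$ multiply $t$ by $\zeta$. A general point of $F=s=0$ gives $h$. The smooth fibre $\Sigma'$ resolves a cyclic triple cover of $\PP^1\times\PP^1$ with $m$ points of type $A_2$, so $\rk H^2(\Sigma')^\tau=2+2m$. Each $A_2$ chain contains one isolated fixed point, with weights $(-1,-1,2)$. So $\delta=8-2m$.

\emph{Topology.} Here $\cc V$ resolves $\{F+\lambda s^3=0\}$. A curve of singular points in a fibre either is the exceptional curve of $\tilde X$, or meets $s=0$ and hence passes through some $p_i$. The first case needs $dF/F=3\,ds/s$ at the vertex, which fails for general $s$.

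For the second case, choose local coordinates with $F=xy+z^3$ and $s=z+ax+by+cz^2+\cdots$. The singularity has type $A_2$ for $\lambda\ne-1$. It has type $A_3$ for $\lambda=-1$, unless $3ab+c=0$. As $s$ varies, $(a,b)$ is arbitrary and $c$ is an affine function of $(a,b)$. So the critical points are isolated for general $s$.

The set $O=\{s\ne0\}$ is a vector bundle over $\PP^1$. Its complement consists of $\C$ times a curve of genus $4-m$, and $2m$ exceptional divisors. Thus $\chi(\cc V)=2+(2m-6)+2m$. By Lemmas \ref{lem:pencil} and \ref{lem:pleasant}, $Z$ is a pleasant block with $b^+=8-2m$.

A general member of $|e|$ is a rational elliptic surface, so $\cb(e)=12$. Adjunction gives $\cb(H)=30$. With \eqref{eq:exc},
\[ \cb=4\alpha+6\beta-2y_1-2y_1'. \]

\emph{K\"ahler classes.} For $m=0$, the ambient bundle gives $\Amp=\{\alpha>\beta>0\}$. For $m=2$, define $\Amp$ to consist of the classes $\kappa$ with
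\[ y_1>y_2>0,\quad 2y_1+y_2<\beta,\quad\text{the same for $y'$,}\quad \kappa^2>2\beta^2. \]
The fibres of $Z$ are normal and irreducible. By Nakai's criterion it suffices to show that $\kappa$ is positive on each curve $\ell$ in a fibre. Contracted curves were treated above.

If $e\cdot\ell=0$, then $\ell$ is a component of a plane cubic, which contains at most one $p_i$. Its multiplicity there is at most $H\cdot\ell$. So $3\kappa\cdot\ell\ge(\beta-2y_1-y_2)\,H\cdot\ell>0$, or the same with $y'$.

If $j:=e\cdot\ell\ge1$, then adjunction on the minimal resolution of the fibre shows that the image of $\ell$ in $N^*$ has square at least $-2$. The class $\ell/j-\kappa/\beta$ is orthogonal to $e$, so its square is non-positive. Therefore $2\kappa\cdot\ell/(j\beta)\ge\kappa^2/\beta^2-2>0$.
\end{ex}

\subsection{A block of order 6}

\begin{ex}[$\cc E$]
Let $\Sigma$ be very general with $\Pic\Sigma=N=U\oplus A_1^2\oplus A_2$. It has an elliptic fibration $y^2=x^3+A(s)x+B(s)$, with section $\sigma$ and fibre class $F$. The reducible fibres have types $I_2,I_2,I_3$ and lie over $s_1,s_2,s_3$. Write elements of $N^*$ as $(\alpha,\beta;x_1,x_2;y)$, listing the products with $\sigma+F$, with $F$, and with the simple roots. The square is $2\alpha\beta-\frac12(x_1^2+x_2^2)-\frac23q(y)$.

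\emph{Construction.} Let $g(s)$ have degree 12, with zeros of orders $2,2,3$ at the $s_i$ and five general simple zeros. The Weierstrass model
\[ Z_0:=\{y^2=x^3+t'^4Ax+t'^6B+t^6g\} \]
over $\PP^1_s\times\PP^1_{(t:t')}$ has $-K_{Z_0}$ equal to the fibre class over $(t:t')$. It is singular only along three sections, one over each $s_i$. Move such a section to $x=y=s=0$.

Over $s_1$ and $s_2$, the tangent cone is
\[ y^2=t'^2b_2x^2+t'^4b_4xs+(t'^6b_6+ct^6)s^2,\qquad b_2c\ne0. \]
One blow-up resolves the singularity. The exceptional conic bundle $E$ has discriminant of degree 8, so $K_E^2=0$ and $\cb(E)=14$.

Over $s_3$, the equation is
\[ y^2-t'^2(a_1x+t'^2a_3s)^2=x^3+t'^2a_2sx^2+t'^4a_4s^2x+(t'^6a_6+ct^6)s^3, \]
with $a_1c\neq0$ at $s=0$. After blowing up, the nodes lie where $y$, $t'(a_1x+t'^2a_3s)$ and the cubic on the right all vanish. There are three with $t'=0$ and six others, so $n=9$.

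Let $Z$ be the resolution, and let $\tau$ multiply $t$ by $\zeta$. Take $h=\{s=\text{const}\}$ in the zero section.

\emph{Fixed points.} The fibre $\Sigma'$ is the minimal resolution of $y^2=x^3+g$. The automorphism acts on it by $(x,y)\mapsto(\zeta^{-2}x,\zeta^{-3}y)$, and on its normal direction by $\zeta^{-1}$. There are five singular fibres of type $II$, two of type $IV$, and one of type $I_0^*$. The isolated fixed points of the powers of $\tau$ are as follows.
\begin{itemize}
\item The five cusps, and the point $x/s=0$ on the central curve of $I_0^*$. These have weights $(-1,-2,3)$.
\item The two triple points, and the point $x/s=\infty$ on the central curve. These have weights $(-1,-1,2)$, as one sees in the coordinates $t'$, $y/x$, $s/x$.
\end{itemize}
By \eqref{eq:weights}, $D(\tau)=-42$, so $\delta=-38$. The quotient $\Sigma'/\tau$ is ruled, and its reducible fibres have 2, 2 and 3 components. So $\rk H^2(\Sigma')^\tau=6$.

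\emph{Topology.} Here $\cc V$ resolves $\{y^2=x^3+Ax+B+\lambda g\}$. Its fibres have isolated singularities, since their elliptic fibres over the simple zeros of $g$ are smooth. The affine part $O=\{g\ne0\}$ is $\C^2$ times $\PP^1$ minus eight points, so $H^2(O;\F_p)=0$. The divisors outside $O$ are $\sigma$ and components of fibres over zeros of $g$. Their classes span a group with six generators.

Outside $\sigma$, each simple zero of $g$ contributes $-1$ to $\chi(\cc V)$. The points $s_i$ contribute $2,2,3$, because the fibre over each gains one component for exactly one $\lambda$. So $\chi(\cc V)=-6+2-5+7=-2$. By Lemmas \ref{lem:pencil} and \ref{lem:pleasant}, $Z$ is a pleasant block with $b^+=10$.

We have $\cb(F)=12$. The zero section is $\PP^1\times\PP^1$ with normal bundle $\cc O(-2,-1)$. It has product $-2$ with $c_2(Z)$ and $-1$ with $h$, so $\cb(\sigma)=22$. Hence
\[ \cb=12\alpha+34\beta-7(x_1+x_2)-10y_1-4y_2. \]

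\emph{K\"ahler classes.} Define $\Amp$ by
\[ \alpha>\beta>x_i>0,\qquad y_1>y_2>0,\qquad 2(2y_1+y_2)<3\beta. \]
Such a class has positive square. It is positive on $\sigma$ and on the contracted curves. It is positive on the proper transforms of the Weierstrass cubics, since they have multiplicity at most 2 on the blown-up sections.

Any other curve in a fibre of $Z$ meets $\sigma$ and all divisors over the $s_i$ non-negatively. Its image in $N^*$ therefore has $\alpha\ge\beta\ge x_i\ge0$, $y_j\ge0$ and $y_1+y_2\le\beta$. Its square is then at least $\frac13\beta^2>0$, so it pairs positively with $\Amp$. Nakai's criterion now applies.
\end{ex}

\begin{table}[h]
\[ \begin{array}{lccc@{\qquad\qquad}lccc}\toprule
\text{Family}&k&b^+&\delta&\text{Family}&k&b^+&\delta\\\midrule
\cc P(7,0),\ \cc P(8,2),\ \cc P(8,0)&1&12,8,4&24&\cc C&2&14&12\\
\cc G(6,0),\ \cc G(9,0)&1&14,8&24&\cc T_0,\ \cc T_2&3&8,4&8,4\\
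\cc G(12,6),\ \cc G(14,10),\ \cc P'&1&14,18,20&24&\cc N&3&10&4\\
\cc S_2,\ \cc S_4&2&8,16&12&\cc H&4&6&6\\
\cc Q,\ \cc B&2&12,12&12&\cc E&6&10&-38\\\bottomrule
\end{array} \]
\caption{The building blocks}\label{table:blocks}
\end{table}

\section{Examples of extra-twisted connected sums}\label{sec:examples}

Table \ref{table:xtcs} lists fifteen sums. We now give their configurations, and check that they are admissible and that $\coker\widehat W$ is torsion-free. The columns $P$ and $\bar\nu$ then follow from \eqref{eq:P}, Proposition \ref{prop:nu} and Table \ref{table:blocks}. The families $\cc S_d$, $\cc Q$, $\cc H$, $\cc T_2$ and $\cc E$ occur only with $\Lambda=N$. All other families are generic for every remote $\Lambda$. So Lemma \ref{lem:remote}(1) supplies the genericity needed in Theorem \ref{thm:glue}.

\begin{table}[h]
\[ \begin{array}{rllclrrr}\toprule
&Z_+&Z_-&(a_+,a_-)&n&P&u&\bar\nu\\\midrule
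1&\cc P(8,0)&\cc G(6,0)&(0,0)&&22&0&0\\
2&\cc S_2&\cc G(14,10)&(1,1)&H&58&8&-18\\
3&\cc S_4&\cc P(8,2)&(1,1)&H&34&6&-24\\
4&\cc Q&\cc G(9,0)&(1,1)&H&74&2&-36\\
5&\cc T_0&\cc P(7,0)&(1,2)&H+\Gamma&94&2&-56\\
6&\cc T_0&\cc P(7,0)&(2,1)&2H+\Gamma&118&2&-40\\
7&\cc H&\cc G(6,0)&(1,3)&H+\Gamma&130&2&-78\\
8&\cc H&\cc G(6,0)&(3,1)&3H+\Gamma&242&2&-42\\
9&\cc T_0&\cc Q&(1,5)&F&26&2&-68\\
10&\cc T_0&\cc Q&(5,1)&F&10&2&-52\\
11&\cc T_2&\cc P'&(2,1)&2H&94&6&-32\\
12&\cc E&\cc G(12,6)&(1,5)&\Gamma&94&6&-70\\
13&\cc T_0&\cc C&(1,5)&5H-2E_1-E_2&242&4&-62\\
14&\cc T_0&\cc C&(5,1)&5H-2E_1-E_2&106&4&-46\\
15&\cc N&\cc B&(1,5)&14G+F+2A&566&4&-58\\\bottomrule
\end{array} \]
\caption{Fifteen sums with $b_3=41$}\label{table:xtcs}
\end{table}

\subsection{Pure configurations}
Row 1 is an ordinary twisted connected sum. It has $\widehat W=0$, and $\bar\nu=0$ by \cite{eta}. We take $(n_+,n_-)=(H,0)$. In rows 2--12, one checks from the images of a basis that $\psi$ multiplies the form by $\cos^2\thet$.

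\begin{ex}[Rows 2--4]
Let $l,e_1,e_2,\dots$ be the standard basis of $\Pic S$. In rows 2 and 3, let $2\psi$ send $(H,\Gamma)$ to
\[ (-3K_S-e_1+e_2,\ -3K_S-2e_1+2e_2)\quad\text{and}\quad(-K_S,\ 4l-3e_1-2e_2+e_3) \]
respectively. In each case $\psi(H)$ is ample, so $\kappa=H+\varepsilon\Gamma$ works for small $\varepsilon$. Lemma \ref{lem:torsion} shows that there is no torsion.

In row 4, let $\psi(H)=\frac12(H+3F)$ and $\psi(\Gamma)=\frac94F$, with $\kappa=H+\Gamma$. The matrix $\widehat W$ has rank 2. Its diagonal blocks have coprime determinants $-4$ and $-81$, so there is no torsion.
\end{ex}

\begin{ex}[Rows 5--10]
In the coordinates $(\alpha,\beta)$, send the basis $H,\Gamma$ or $H,F$ to
\[ \begin{array}{ll@{\qquad}ll@{\qquad}ll}
\text{row 5:}&(2,2),\ (7,0)&\text{row 7:}&(4,3),\ (3,0)&\text{rows 9, 10:}&(5,2),\ (5,0)\\
\text{row 6:}&(4,1),\ (14,0)&\text{row 8:}&(12,1),\ (9,0).
\end{array} \]
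In each case $\Amp_-$ maps into $\{\alpha>\beta>0\}$. When $a_+>1$, it is prime and $\psi$ is non-zero modulo $a_+$. So Lemma \ref{lem:torsion} rules out torsion.
\end{ex}

\begin{ex}[Row 11]
Let
\[ \psi(H)=(3,8;3,1;2,1),\quad \psi(\Gamma_1)=(3,6;3,0;3,0),\quad \psi(\Gamma_3)=(1,0;0,0;0,0). \]
The class $\psi(H)$ satisfies the linear inequalities defining $\Amp_+$. Adding $\psi(\Gamma_3)$ increases only $\alpha$. So $\kappa=H+\varepsilon(\Gamma_2+\Gamma_3)+j\Gamma_3$ works for small $\varepsilon$ and large $j$. The three vectors are independent modulo 2, so Lemma \ref{lem:torsion} rules out torsion.
\end{ex}

\begin{ex}[Row 12]
Let $\psi(H)=(4,3;2,4;1,0)$ and $\psi(\Gamma)=(2,2;1,1;1,1)$. Then $\kappa=H+2\Gamma$ maps to $(8,7;4,6;3,2)\in\Amp_+$. There is no torsion by Lemma \ref{lem:torsion}.
\end{ex}

\subsection{Other configurations}
In the last three rows, $N_-^\thet$ is spanned by the listed class $n$. This lies in $\Amp_-$, and we take $\kappa=n$.

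\begin{ex}[Rows 13 and 14]
Send $H,E_1,E_2$ to $(8,1),(2,0),(1,0)$. The eigenvalues of $\psi^*\psi$ are $\frac56$, $\frac1{18}$ and 0, and $\psi(n)=(35,5)\in\Amp_+$.

The matrix $a_+S$ of Lemma \ref{lem:torsion} has rank 2. Its restriction to $H,E_1$ is $\left(\begin{smallmatrix}-1&-2\\-2&-5\end{smallmatrix}\right)$, which is unimodular. Moreover $\psi$ has rank 2 modulo 5. So there is no torsion in either row.
\end{ex}

\begin{ex}[Row 15]
Send $G,F,A$ to $(3,1),(2,0),(8,3)$. The eigenvalues of $\psi^*\psi$ are $\frac56$, $\frac14$ and 0, and $\psi(n)=(60,20)\in\Amp_+$. Here $\bar N_+=3N_+$. In the basis $3H,3E,G,F,A$,
\[ \widehat W=\begin{pmatrix}4&0&3&2&8\\0&-2&1&0&3\\9&3&5&5&15\\6&0&5&0&10\\24&9&15&10&25\end{pmatrix}. \]
This has rank 4. Deleting the fourth row and column leaves a matrix of determinant $-1$, so there is no torsion.
\end{ex}

\subsection{Proof of Theorem \ref{thm:main}}
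By Theorems \ref{thm:glue} and \ref{thm:top}, each row of Table \ref{table:xtcs} gives a closed 2-connected manifold with a torsion-free $G_2$-structure and torsion-free $H^4$. Since it is simply-connected, its holonomy is $G_2$. In every row,
\[ 23-u+b^+_++b^+_-=41\qquad\text{and}\qquad\gcd(24,P)=2. \]
The class $p$ of a spin 7-manifold is always even \cite{7class}, so here it is twice a primitive class. Hence all fifteen manifolds, with either orientation, are oriented-diffeomorphic to $M$. Replacing $\varphi$ by $-\varphi$ reverses the orientation and the sign of $\bar\nu$. This gives the 29 listed values. The fifteen values of $|\bar\nu|$ distinguish components of the moduli space of metrics.

Up to sign, the values of $\bar\nu$ in rows
\[ 1,\ 14,\ 10,\ 8,\ 5,\ 15,\ 4,\ 13,\ 11,\ 2,\ 9,\ 12,\ 3 \]
are congruent modulo 48 to $0,2,4,\dots,24$ in this order. So $\nu$ takes all 24 even values on the torsion-free $G_2$-structures of $M$, for either orientation.

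Now let $\varphi$ be any $G_2$-structure on $M$. By \cite{nu}, $\nu(\varphi)\equiv1+b_3(M)\equiv0\bmod2$. So there is a torsion-free $\varphi'$ with the same orientation and the same $\nu$. By \cite[\S1.5]{nu}, on a closed 2-connected 7-manifold with torsion-free $H^4$ and greatest divisor of $p$ dividing 112, the invariant $\nu$ classifies $G_2$-structures up to homotopy and spin diffeomorphism. Hence $\varphi$ is homotopic to $f^*\varphi'$ for some diffeomorphism $f$, and $f^*\varphi'$ is torsion-free. \qed

\end{document}
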